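\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conte*}{Content}
\numberwithin{equation}{section}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\SU{\mathrm{SU}}\def\U{\mathrm U}\def\ri{\mathrm i}
\def\tr{\operatorname{tr}}\def\Ad{\operatorname{Ad}}\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}\def\Im{\operatorname{Im}}
\def\fl{\mathfrak l}\def\fk{\mathfrak k}\def\bw{\mathbf w}
\def\qu{/\!\!/}

\begin{document}

\title[Normal forms for compactified Ruijsenaars--Schneider systems]{Normal forms for the spherical singularities of compactified Ruijsenaars--Schneider systems}
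\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactified trigonometric Ruijsenaars--Schneider systems of type (ii) have action maps with non-toral fibers. Feh\'er and Dullin proved that these fibers are smooth, connected and isotropic. We determine the integrable system in a whole neighbourhood of every fiber, for all particle numbers and all type (ii) couplings. Up to a symplectomorphism that matches the action variables exactly, it is an explicit model built from cotangent bundles of unitary groups. The model is read off from the eigenvalue multiplicities of one matrix. This gives the diffeomorphism type, dimension and cohomology ring of each fiber, and a criterion for it to be Lagrangian. We also show that all the building blocks of the models occur. As applications we prove the conjectures of Feh\'er and Dullin on the semi-local isomorphism with the geodesic system on $T^*S^3$ and on the number of facets of the momentum polytope, and we find Lagrangian fibers $\SU(m)$ for every $m\ge2$.
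\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Action-angle coordinates describe an integrable system not only on a Liouville torus but also around it. No general description of this kind is available around the degenerate fibers known as spherical singularities. For the Gelfand--Cetlin systems the fibers themselves are well understood \cite{BMZ,CKO,CL,CK}. A symplectic normal form around them is known in low-dimensional examples \cite{Al}, and the general problem is discussed in the introduction of \cite{CL}. Here we solve the corresponding problem for the compactified trigonometric Ruijsenaars--Schneider systems \cite{R,FKl,FK}.

We recall their construction from \cite{FK}. Let $G=\SU(n)$ act on $P=G\times G$ by simultaneous conjugation, and put $\mu(A,B)=ABA^{-1}B^{-1}$. Fix $0<y<\pi$ and write $q=e^{2\ri y}$. The parameter is \emph{admissible} if $q^m\ne1$ for $1\le m\le n$. In that case
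\begin{equation}
P_y:=\mu^{-1}(\mu_0)/G_{\mu_0},\qquad \mu_0=\diag(q,\dots,q,q^{1-n}),
\end{equation}
is a compact connected symplectic manifold of dimension $2(n-1)$, and $G_{\mu_0}/\bZ_n$ acts freely on $\mu^{-1}(\mu_0)$. The class functions of $B$ define a Liouville integrable system on $P_y$.

Let $\cA=\{\xi\in\bR^n_{\ge0}\mid\sum_j\xi_j=\pi\}$, with indices taken modulo $n$. For $\xi\in\cA$ define real numbers $x_j=x_j(\xi)$, $j\in\bZ$, and a matrix $\delta(\xi)\in G$ by
\begin{equation}\label{x}
x_{j+1}-x_j=\xi_j,\qquad x_1+\dots+x_n=0,\qquad \delta(\xi)=\diag(e^{2\ri x_1},\dots,e^{2\ri x_n}).
\end{equation}
Each $B\in G$ is conjugate to exactly one $\delta(\xi)$. The assignment $[A,B]\mapsto\xi$ is the \emph{action map} $\hat\beta:P_y\to\cA$, and its image is a polytope $\cA_y$. The parameter is of \emph{type (i)} if $\cA_y$ lies in the interior of $\cA$, and then the system is toric. Otherwise it is of \emph{type (ii)}.

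The main theorem of Feh\'er and Dullin \cite{FD} states that in the type (ii) cases every fiber $\hat\beta^{-1}(\xi)$ is a smooth connected isotropic submanifold. It presents the fiber as a quotient of the centralizer of $\delta(\xi)$, by an action that depends on a solution of the constraint $\mu=\mu_0$. They evaluated this quotient at the singular vertices for $\pi/(n-1)<y<\pi/(n-2)$, where it is $S^3$, and left the other singular fibers open. For $n=4$ they conjectured a normal form around the $S^3$ fibers.

Our result is expressed through the following data. Let $m(\lambda)\ge0$ be the multiplicity of $\lambda\in\U(1)$ as an eigenvalue of $\delta(\xi)$. A \emph{string} is a maximal run $\lambda,q\lambda,\dots,q^{\ell-1}\lambda$ of eigenvalues. The strings partition the spectrum, since the order of $q$ exceeds $n$. We shall see that the multiplicities along a string form a word in the following sense.

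\begin{defn}
A \emph{word} $w$ is a sequence $(m_1,\dots,m_\ell)$ of positive integers with $m_1=m_\ell=1$ and $|m_{i+1}-m_i|\le1$, together with a sign $\epsilon_i=\pm1$ for each \emph{flat step}, that is, for each $i$ with $m_i=m_{i+1}$. We put $d_i=\min(m_i,m_{i+1})$ and define the balanced product
\begin{equation}\label{F}
F(w):=\SU(m_1)\times_{\SU(d_1)}\SU(m_2)\times_{\SU(d_2)}\cdots\times_{\SU(d_{\ell-1})}\SU(m_\ell),
\end{equation}
where all subgroups are embedded as upper left blocks.
\end{defn}

An eigenvalue $\lambda$ is called \emph{flat} if $m(q\lambda)=m(\lambda)$. Its sign is defined in Section \ref{S31}. In Section \ref{S32} we attach to each word an explicit integrable system $M(w)$, whose action variables are eigenvalues of Hermitian matrices. The main result, stated in detail in Theorems \ref{NF}, \ref{top} and \ref{univ}, is the following.

\begin{thm}\label{main}
Let $y$ be of type (ii), let $\xi\in\cA_y$, and let $w^1,\dots,w^r$ be the words of the strings of $\delta(\xi)$.
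\begin{enumerate}
\item[(a)] A neighbourhood of $\hat\beta^{-1}(\xi)$ is symplectomorphic to a neighbourhood of the central fiber of
\[
T^*\bT^{r-1}\times M(w^1)\times\dots\times M(w^r).
\]
The symplectomorphism turns $\hat\beta$ into an explicit affine function of the action variables of the model.
\item[(b)] The fiber is diffeomorphic to $\bT^{r-1}\times F(w^1)\times\dots\times F(w^r)$, and
\[
\dim\hat\beta^{-1}(\xi)=n-1-\sum_{\lambda\ \mathrm{flat}}m(\lambda).
\]
Thus it is Lagrangian exactly when no eigenvalue is flat.
\item[(c)] Every word occurs for some $n$, some type (ii) parameter $y$ and some $\xi\in\cA_y$.
\end{enumerate}
\end{thm}

The theorem contains the smoothness, connectedness and isotropy of the fibers. Together with the underlying combinatorics, it also settles several questions raised in \cite{FD}.

\begin{prop}\label{appl}
\begin{enumerate}
\item[(a)] For $n=4$, the system around a singular vertex fiber is isomorphic to the geodesic system around the zero section of $T^*S^3$, as conjectured in \cite[\S4.4]{FD}.
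\item[(b)] An eigenvalue of multiplicity $m\geq2$ requires $n\ge m^2$. For $n=m^2$ and admissible $\pi/(m+1)<y<\pi/m$ there is a Lagrangian fiber $\SU(m)$. The case $m=3$ was anticipated in \cite[\S6]{FD}.
\item[(c)] For $n\le13$ every fiber is diffeomorphic to a compact Lie group. This fails for $n=14$.
\item[(d)] Every type (ii) polytope has exactly $2n$ facets, as conjectured in \cite[\S5.2]{FD}, and exactly $n$ vertices in the interior of $\cA$.
\end{enumerate}
\end{prop}

The proof of the normal form cuts the one-holed torus along the curve with holonomy $B$. A cross-section of the resulting space is an ordinary Hamiltonian manifold whose zero level is one orbit, so the Marle--Guillemin--Sternberg theorem applies to it. Cutting and cross-sections are standard tools for moduli of flat connections \cite{MW,AMM}, and cross-sections also underlie the local theory of multiplicity free spaces \cite{Kn}. The transitivity on the zero level is the argument of \cite[\S3.1]{FD}. The manifolds \eqref{F} are of the kind found by Carlson and Lane \cite{CL} for Gelfand--Cetlin fibers, a resemblance already suggested in \cite[\S6]{FD}. Their sphere bundle structure and cohomology are known in that context \cite{CKO,CL}. What is new here is the symplectic normal form, the identification of its data for every $\xi$, and the consequences drawn from it.

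\begin{conte*}
Section \ref{S2} states the results that we use. Section \ref{S3} constructs the models, proves the normal form and describes the fibers. Section \ref{S4} relates the words to the faces of $\cA_y$ and shows that all words occur. Section \ref{S5} treats examples, and Section \ref{S6} lists some remaining problems.
\end{conte*}

\section{Background material}\label{S2}

\subsection{The double and its cross-sections}

We use the inner product $\langle X,Y\rangle=-\frac12\tr(XY)$ on $\mathfrak{su}(n)$, and write $\theta,\bar\theta$ for the left and right Maurer--Cartan forms. For Lie algebra valued 1-forms, $\langle a\wedge b\rangle(V,W)=\langle a(V),b(W)\rangle-\langle a(W),b(V)\rangle$. Momentum maps obey $\iota_{\eta}\sigma=d\langle\phi,\eta\rangle$. The symplectic form of $P_y$ descends from the restriction to $\mu^{-1}(\mu_0)$ of\footnote{With our convention for the wedge product, the factor $\frac12$ gives the normalization of \cite{FD}, in which the $\hat\beta_j$ generate $2\pi$-periodic flows.}
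\begin{equation}\label{omega}
\omega=\tfrac12\Big(\langle A^*\theta\wedge B^*\bar\theta\rangle+\langle A^*\bar\theta\wedge B^*\theta\rangle-\langle(AB)^*\theta\wedge(BA)^*\theta\rangle\Big).
\end{equation}
We need the following facts about quasi-Hamiltonian spaces from \cite{AMM}.

\smallskip\noindent
(Q1) \cite[\S\S3.1, 3.2] A conjugacy class is a quasi-Hamiltonian $G$-space, with the inclusion as momentum map. The double $G\times G$ is a quasi-Hamiltonian $G\times G$-space, with action $(l',l)\cdot(A,B)=(l'Al^{-1},lBl^{-1})$, momentum map $(ABA^{-1},B^{-1})$ and 2-form
\[
\omega_D=\tfrac12\langle\Ad_Ba\wedge a\rangle+\tfrac12\langle a\wedge(b+\Ad_Bb)\rangle,\qquad a=A^*\theta,\quad b=B^*\theta .
\]

\noindent
(Q2) \cite[\S6] Two $G$-factors with momentum maps $\Phi_1,\Phi_2$ can be \emph{fused}. One passes to the diagonal action and the momentum map $\Phi_1\Phi_2$, and adds $\frac12\langle\Phi_1^*\theta\wedge\Phi_2^*\bar\theta\rangle$ to the 2-form. The result is quasi-Hamiltonian, and fusion is associative.

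\smallskip\noindent
(Q3) \cite[Theorem 5.1] The restriction of the 2-form to a regular level $\Phi^{-1}(f)$ is basic for the centralizer of $f$.

\smallskip\noindent
(Q4) \cite[Proposition 7.1, Remark 3.3] Let $(Q,\omega_Q,\Phi)$ be a quasi-Hamiltonian $G'$-space, and let $K$ be the centralizer of $f\in G'$. For a small invariant neighbourhood $\mathfrak b$ of $0\in\fk$, the map $\Phi$ is transverse to the slice $f\exp\mathfrak b$. The preimage $N$ of the slice is a Hamiltonian $K$-manifold, with momentum map $\phi=\log(f^{-1}\Phi)$ and symplectic form $\omega_Q|_N-\phi^*\varpi$. Here $\varpi$ is the 2-form on $\fk$ given by
\begin{equation}\label{varpi}
\varpi_X(a,b)=\Big\langle\frac{\ad_X-\sinh\ad_X}{\ad_X^2}\,a,b\Big\rangle .
\end{equation}
Note that the pull-back of $\varpi$ under $X\mapsto-X$ is $-\varpi$.

\smallskip
Fusing the two factors of the double gives $(P,\omega,\mu)$. Indeed, both \eqref{omega} and the fused 2-form expand to $\omega_D+\frac12\langle\Ad_A(a-\Ad_B^{-1}a-b)\wedge b\rangle$.

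\subsection{The Marle--Guillemin--Sternberg theorem}

\begin{thm}[\cite{Ma,GS}; see also \cite{SL}]\label{MGS}
Let $K$ be compact, let $(N,\sigma,\phi)$ be a Hamiltonian $K$-manifold, and let $\phi(p)=0$. Let $S$ be the stabilizer of $p$, acting on the symplectic vector space $V=\ker d\phi_p/(\fk\cdot p)$. Form the reduction $(T^*K\times V)\qu S$ at level zero, with $S$ acting on $K$ from the right and $K$ acting from the left. Then an invariant neighbourhood of $K\cdot p$ is equivariantly symplectomorphic to an invariant neighbourhood of the zero section $K/S$ in this reduction. The symplectomorphism maps $K\cdot p$ onto $K/S$ and intertwines the momentum maps.
\end{thm}

\subsection{The momentum polytope}

From now on $y$ is admissible and $k:=\lfloor ny/\pi\rfloor$ satisfies $1\le k\le n-2$. This covers all type (ii) cases. By \cite{FK} (see \cite[\S2.3]{FD}), $\cA_y$ has dimension $n-1$ and is cut out of the hyperplane $\sum_j\xi_j=\pi$ by the $2n$ inequalities
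\begin{equation}\label{ineq}
x_{j+k}-x_j\le y\le x_{j+k+1}-x_j,\qquad j\in\bZ/n\bZ .
\end{equation}
It is invariant under cyclic permutations of the $\xi_j$. These correspond to multiplying $B$ by the $n$-th roots of unity.

\section{The structure of the system around a fiber}\label{S3}

\subsection{Strings of eigenvalues}\label{S31}

For $\xi\in\cA$ consider the $\pi$-periodic step function
\[
\nu(t):=\#\{j\in\bZ\mid t<x_j\le t+y\}.
\]
Its mean value is $ny/\pi\in(k,k+1)$. Its jump at $t$ is $m(q\lambda)-m(\lambda)$, where $\lambda=e^{2\ri t}$. We call this number the \emph{jump at $\lambda$}.

\begin{lem}\label{alt}
For $\xi\in\cA$ the following are equivalent: (1) $\xi\in\cA_y$; (2) $\nu$ takes its values in $\{k,k+1\}$; (3) the non-zero jumps are $\pm1$ and alternate around the circle.
\end{lem}
\begin{proof}
The bound $\nu\le k+1$ says that no half-open interval of length $y$ contains $k+2$ of the $x_j$. This is the right half of \eqref{ineq}. If $x_{j+k}-x_j>y$ for some $j$, then $\nu(x_j)<k$. If instead the left half of \eqref{ineq} holds, then choosing the largest $j$ with $x_j\le t$ shows that $\nu(t)\ge k$. Hence (1) and (2) are equivalent. Condition (3) says that $\nu$ takes two consecutive values, and the mean value forces these to be $k$ and $k+1$.
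\end{proof}

Fix $\xi\in\cA_y$. If $\lambda=e^{2\ri t}$ is a flat eigenvalue, then $\nu$ is constant near $t$. We define
\begin{equation}\label{sign}
\epsilon(\lambda):=+1\ \text{ if }\ \nu(t)=k+1,\qquad \epsilon(\lambda):=-1\ \text{ if }\ \nu(t)=k .
\end{equation}
With these signs each string defines a word, by Lemma \ref{alt}. We write $\bw=(w^1,\dots,w^r)$ for the list of these words, and put $d(\lambda)=\min(m(\lambda),m(q\lambda))$.

Suppose that $\lambda=e^{2\ri t}$ and $q\lambda$ have multiplicities $m,m'\ge1$, with $x_a=\dots=x_{a+m-1}=t$ and $x_b=\dots=x_{b+m'-1}=t+y$. Counting indices gives
\begin{equation}\label{blocks}
b-a=\nu(t-0),\qquad (b+m')-(a+m)=\nu(t).
\end{equation}

We also record a numerical identity. The expression $m^2+m'^2-2\min(m,m')^2$ equals $m+m'$ if $|m-m'|=1$, and vanishes if $m=m'$. Summing it over the pairs $(m(\lambda),m(q\lambda))$ yields
\begin{equation}\label{count}
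\sum_\lambda m(\lambda)^2-\sum_\lambda d(\lambda)^2=n-\sum_{\lambda\ \mathrm{flat}}m(\lambda).
\end{equation}

\subsection{The model systems}\label{S32}

Let $\bw$ be any list of words. To each entry $m_i$ of each word attach a matrix $g_i\in\U(m_i)$ and a Hermitian $m_i\times m_i$ matrix $X_i$. To each flat step attach a vector $v_i\in\bC^{m_i}$. Let $Z(\bw)$ be the manifold of these data subject to
\begin{equation}\label{SUcond}
\prod\det g_i=1,\qquad\sum\tr X_i=0,
\end{equation}
where the product and the sum extend over all entries of all words. It carries the symplectic form $-d\vartheta$, where
\begin{equation}\label{theta}
\vartheta=-\ri\sum\tr(X_i\,g_i^{-1}dg_i)-\sum_{\mathrm{flat}}\epsilon_i\Im(v_i^\dagger dv_i).
\end{equation}
Thus $Z(\bw)$ is the product of a symplectic vector space with $T^*L$, where $L=\{(g_i)\mid\prod\det g_i=1\}$.

Let $H$ be the product of the groups $\U(d_i)$ over all steps of all words. It acts on the variables of each word by
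\begin{equation}\label{act}
(g_i,X_i,v_i)\mapsto(h_{i-1}g_ih_i^{-1},\ h_iX_ih_i^{-1},\ h_iv_i),\qquad h_0=h_\ell=1,
\end{equation}
with each $h_i$ embedded as an upper left block. The action preserves $\vartheta$. It is free on $L$, since a stabilizing element satisfies $h_1=1$, then $h_2=1$, and so on. Contracting $\vartheta$ with the generators, we find that the zero level of the momentum map is given by
\begin{equation}\label{constr}
[g_{i+1}X_{i+1}g_{i+1}^{-1}]_{d_i}-[X_i]_{d_i}=
\begin{cases}\epsilon_i\,v_iv_i^\dagger&\text{if $i$ is flat},\\0&\text{otherwise}.\end{cases}
\end{equation}
Here $[\,\cdot\,]_d$ denotes the upper left $d\times d$ corner.

\begin{defn}
The \emph{model} $M(\bw)$ is the symplectic manifold $Z(\bw)\qu H$ of solutions of \eqref{constr} modulo $H$. Its \emph{action variables} are the ordered eigenvalues of the $X_i$. Its \emph{central fiber} $M_0(\bw)$ is the subset where all $X_i$ vanish.
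\end{defn}

At a flat step, \eqref{constr} implies
\begin{equation}\label{trace}
\tr X_{i+1}-\tr X_i=\epsilon_i|v_i|^2 .
\end{equation}
Hence the action variables form a proper map, and $M_0(\bw)=L/H$. This is a connected submanifold, and it is isotropic because $\vartheta$ vanishes on it. Complex conjugation of all variables reverses $\vartheta$ and preserves the action variables, so the overall sign of the symplectic form plays no role below.

\begin{lem}\label{split}
There is a symplectomorphism $M(\bw)\simeq T^*\bT^{r-1}\times M(w^1)\times\dots\times M(w^r)$. Under it, the action variables of $M(\bw)$ are related by an invertible linear map to the momenta of $T^*\bT^{r-1}$ and the action variables of the factors.
\end{lem}
\begin{proof}
For the $s$-th word put $e^{\ri\alpha_s}=\prod_i\det g_i$ and $t_s=\sum_i\tr X_i/\sum_im_i$. Denote its first matrix $X_1$, a real number, by $X_1^s$. Replace $g_1$ by $e^{-\ri\alpha_s}g_1$ and each $X_i$ by $X_i-t_s\mathbf 1$. This gives a point of $Z(w^s)$, and the replacement respects \eqref{act} and \eqref{constr}. Since $\sum_sd\alpha_s=0$, we obtain
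\[
\vartheta=\sum_s\vartheta_s+\sum_sX_1^s\,d\alpha_s=\sum_s\vartheta_s+\sum_{s<r}p_s\,d\alpha_s,\qquad p_s:=X_1^s-X_1^r,
\]
where $\vartheta_s$ is the 1-form of $Z(w^s)$. Conversely, the $p_s$ and the shifted numbers $X_1^s-t_s$ determine the differences of the $t_s$ linearly. The trace condition \eqref{SUcond} then determines the $t_s$.
\end{proof}

When $\bw$ is the list of words of $\xi$, we label the variables by eigenvalues, so that $i,i+1$ become $\lambda,q\lambda$. We arrange the action variables into an $n$-periodic sequence $(\tau_j)_{j\in\bZ}$ as follows. If $x_a=\dots=x_{a+m-1}$ is a maximal run of equal terms and $\lambda=e^{2\ri x_a}$, then
\begin{equation}\label{tau}
\tau_a\le\dots\le\tau_{a+m-1}\quad\text{are the eigenvalues of }X_\lambda .
\end{equation}

\subsection{The normal form}

Write $\delta=\delta(\xi)$, and let $E_\lambda$ be its eigenspaces, with $E_\lambda=0$ if $m(\lambda)=0$. After a choice of orthonormal bases in the $E_\lambda$, the centralizer of $\delta$ in $G$ is the group $L$ above. We identify a matrix $X=(X_\lambda)\in\ri\fl$ with the functional $\eta\mapsto\langle2\ri X,\eta\rangle=-\ri\tr(X\eta)$ on $\fl$, in agreement with \eqref{theta}.

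The conjugacy class $\cC$ of $\mu_0$ has dimension $2(n-1)$ and consists of the matrices
\begin{equation}\label{c}
c=q\mathbf 1+\kappa\,uu^\dagger,\qquad u\in\bC^n,\quad |u|=1,\qquad\kappa:=q^{1-n}-q\ne0 .
\end{equation}
For small $\rho>0$, let $N$ be the set of $(c,A,B)\in\cC\times G\times G$ such that
\begin{equation}\label{N}
B=\delta e^{2\ri X},\qquad c^{-1}ABA^{-1}=\delta e^{2\ri X'}
\end{equation}
for some $X,X'\in\ri\fl$ of operator norm less than $\rho$. The group $K=L\times L$ acts on $N$ by
\[
(l',l)\cdot(c,A,B)=(l'cl'^{-1},\ l'Al^{-1},\ lBl^{-1}).
\]

\begin{lem}\label{cut}
The set $N$ is a Hamiltonian $K$-manifold of dimension $2\dim L+2(n-1)$, with momentum map $\phi=(X',-X)$. Its reduction $\{X=X'\}/L$ by the diagonal subgroup is symplectomorphic to a neighbourhood of $\hat\beta^{-1}(\xi)$ in $P_y$. On this reduction $x_j\circ\hat\beta=x_j(\xi)+\tau_j$, with $\tau_j$ defined from $X$ by \eqref{tau}.
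\end{lem}
\begin{proof}
Fuse the conjugacy class $\cC^{-1}$ with the first factor of the double. This gives a quasi-Hamiltonian $G\times G$-space $(Q,\omega_Q)$, where $Q=\cC\times G\times G$ and the momentum map is
\[
\Phi=(\Phi_1,\Phi_2)=(c^{-1}ABA^{-1},B^{-1}).
\]
Applying (Q4) at $f=(\delta,\delta^{-1})$ gives the first assertion. The two terms \eqref{varpi} cancel on $\{X=X'\}$, so there the symplectic form of $N$ restricts to $\omega_Q$.

The set $\{X=X'\}$ lies in $\Sigma:=\{\Phi_1\Phi_2=\mathbf 1\}=\{c=\mu(A,B)\}$, and $\Sigma/G=P_y$. By associativity, fusing the two factors of $Q$ gives the fusion product of $\cC^{-1}$ with $(P,\omega)$. The term added in this last fusion vanishes on $\Sigma$, because $\Phi_2^*\bar\theta=-\Phi_1^*\theta$ there. So $\omega_Q|_\Sigma$ is $G$-basic by (Q3), and its restriction to $\{c=\mu_0\}$ is the restriction of $\omega$ to $\mu^{-1}(\mu_0)$. Hence $\omega_Q|_\Sigma$ is the pull-back of the symplectic form of $P_y$.

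The set $\mathcal U=\{\delta e^{2\ri X}\mid\|X\|<\rho\}$ is a slice for conjugation, so $G\times_L\mathcal U\to G$ is an open embedding. Since $\{X=X'\}=\Sigma\cap\{B\in\mathcal U\}$, the quotient $\{X=X'\}/L$ is identified with the open subset of $P_y$ where $B$ is conjugate to an element of $\mathcal U$.

Finally, for small $\rho$ the sequence $x_j(\xi)+\tau_j$ is non-decreasing, and its terms with $1\le j\le n$ sum to zero. It is therefore the sequence \eqref{x} belonging to $B$.
\end{proof}

The level $\phi^{-1}(0)$ consists of the triples $(c,A,\delta)$ with $A\delta A^{-1}=c\delta$. It is non-empty because $\xi\in\cA_y$. Fix a matrix $c$ occurring in such a triple, and a corresponding vector $u$ as in \eqref{c}. Let $u_\lambda$ be the component of $u$ in $E_\lambda$, and put
\[
D=c\delta,\qquad E'_\lambda=\ker(D-\lambda),\qquad E^0_\lambda=E_\lambda\cap u^\perp,\qquad W=\operatorname{span}\{u_\lambda\}.
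\]

\begin{lem}\label{lin}
The level $\phi^{-1}(0)$ is a single $K$-orbit. Moreover, $E^0_\lambda\subset E'_{q\lambda}$ and $\dim E^0_\lambda=d(\lambda)$. In particular, if $\lambda$ is flat, then $E_\lambda=E'_{q\lambda}$ and $u\perp E_\lambda$.
\end{lem}
\begin{proof}
Since $D=q\delta+\kappa uu^\dagger\delta$ is similar to $\delta$, we have
\[
\frac{\det(\zeta-\delta)}{\det(\zeta-q\delta)}=1-\kappa\sum_\lambda\frac{\lambda|u_\lambda|^2}{\zeta-q\lambda}.
\]
The residues determine the norms $|u_\lambda|$. So $u$ is unique up to $\prod\U(E_\lambda)=\U(1)\cdot L$, and $c$ is unique up to conjugation by $L$. Given $c$, the matrix $A$ is unique up to right multiplication by $L$. This proves the first claim.

We have the orthogonal decomposition $\bC^n=W\oplus\bigoplus_\lambda E^0_\lambda$. The unitary matrix $D$ acts on $E^0_\lambda$ as the scalar $q\lambda$, and therefore preserves $W$. Consequently
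\[
m(\lambda)=\dim E^0_\lambda+\dim\bC u_\lambda,\qquad m(q\lambda)=\dim E^0_\lambda+\dim(W\cap E'_{q\lambda}).
\]
It remains to show that $u_\lambda\neq0$ implies $W\cap E'_{q\lambda}=0$. A vector $z$ in this intersection satisfies
\[
q(\lambda-\delta)z=\kappa\,(u^\dagger\delta z)\,u .
\]
Taking the component in $E_\lambda$ gives $u^\dagger\delta z=0$. Then $\delta z=\lambda z$, so $z\in W\cap E_\lambda=\bC u_\lambda$. Now $u^\dagger\delta z=0$ forces $z=0$.
\end{proof}

We choose the orthonormal basis of each $E_\lambda$ so that it begins with a basis of $E^0_\lambda$. This identifies $H$ with $\prod\U(E^0_\lambda)$, acting trivially on $W$.

Next choose a unitary matrix $A_0$ that maps each $E_{q\lambda}$ onto $E'_{q\lambda}$, and sends the first $d(\lambda)$ basis vectors of $E_{q\lambda}$ to those of $E_\lambda$. The remaining basis vectors are mapped into $W$. At least one of them exists, so by changing a phase we can arrange $\det A_0=1$. Then $p=(c,A_0,\delta)$ lies in $\phi^{-1}(0)$. For $h=(h_\lambda)\in H$, the matrix $\Theta(h):=A_0^{-1}hA_0$ satisfies
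\begin{equation}\label{Theta}
\Theta(h)|_{E_{q\lambda}}=h_\lambda\oplus\mathbf 1 .
\end{equation}
An element of $L$ commutes with $c$ exactly when it has $u$ as an eigenvector. The stabilizer of $p$ is therefore
\[
S=\{(\gamma h,\gamma\Theta(h))\mid h\in H,\ \gamma\in\U(1),\ \gamma^n\det h=1\}.
\]
The projection $S\to H$ is a covering. Its kernel $\bZ_n$ acts trivially on $N$, so $H$ acts on $V=\ker d\phi_p/(\fk\cdot p)$.

\begin{lem}\label{slice}
There are signs $\epsilon'(\lambda)$ and an $H$-equivariant real linear isomorphism $V\simeq\bigoplus_{\lambda\ \mathrm{flat}}E_\lambda$ under which the symplectic form becomes $d\sum\epsilon'(\lambda)\Im(v_\lambda^\dagger dv_\lambda)$.
\end{lem}
\begin{proof}
By Lemma \ref{cut} and \eqref{count},
\begin{equation}\label{dimV}
\dim V=\dim N-2\dim(K/S)=2(n-1-\dim L+\dim H)=2\sum_{\lambda\ \mathrm{flat}}m(\lambda).
\end{equation}
The map $(\dot c,\dot A,\dot B)\mapsto\dot c$ induces an equivariant map $V\to T_c\cC/[\fl,c]$. We identify $u^\perp$ equivariantly with $T_c\cC$ by $z\mapsto\dot c=\kappa(zu^\dagger+uz^\dagger)$. For $\eta\in\fl$, the vector $[\eta,c]$ corresponds to $\eta u-(u^\dagger\eta u)u$. By Lemma \ref{lin} this is orthogonal to every flat $E_\lambda$. Hence $\bigoplus_{\mathrm{flat}}E_\lambda$ injects into $T_c\cC/[\fl,c]$.

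We claim that this subspace lies in the image of $V$. Let $\lambda$ be flat and $z\in E_\lambda=E'_{q\lambda}$. Then
\[
\dot c\,\delta=\kappa(zu^\dagger\delta+\lambda uz^\dagger)
\]
maps $E'_{q\lambda}$ into its orthogonal complement, and maps that complement into $E'_{q\lambda}$. The same holds for $\dot cc^{-1}=\dot c\,\delta D^{-1}\in\mathfrak{su}(n)$. So $\dot cc^{-1}$ is orthogonal to the centralizer of $D$ in $\mathfrak{su}(n)$, and equals $Y-DYD^{-1}$ for some $Y\in\mathfrak{su}(n)$. This means that $[Y,D]=\dot c\,\delta$. The vector $(\dot c,YA_0,0)$ is thus annihilated by $d\Phi$, and hence belongs to $\ker d\phi_p$. The claim follows, and \eqref{dimV} shows that $V\simeq\bigoplus_{\mathrm{flat}}E_\lambda$.

The summands are pairwise non-isomorphic irreducible real $H$-modules, so they are symplectically orthogonal. Every $\U(m)$-invariant skew form on $\bC^m$ is a real multiple of $\Im(v^\dagger v')$. Rescaling each summand finishes the proof.
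\end{proof}

\begin{thm}\label{NF}
Let $\xi\in\cA_y$ have the list of words $\bw$. For every sufficiently small $\rho>0$ there is a symplectomorphism
\[
\Psi:\ \{\max_j|\tau_j|<\rho\}\subset M(\bw)\ \longrightarrow\ \{\max_j|x_j\circ\hat\beta-x_j(\xi)|<\rho\}\subset P_y
\]
such that
\begin{equation}\label{match}
\hat\beta_j\circ\Psi=\xi_j+\tau_{j+1}-\tau_j,\qquad j=1,\dots,n .
\end{equation}
In particular, $\Psi$ maps $M_0(\bw)$ onto $\hat\beta^{-1}(\xi)$.
\end{thm}
\begin{proof}
By Theorem \ref{MGS} and Lemma \ref{lin}, a neighbourhood of $\phi^{-1}(0)$ in $N$ is isomorphic to a neighbourhood of the zero section of $(T^*K\times V)\qu S$. We reduce both sides by the diagonal subgroup $L<K$. On one side we get a neighbourhood of $\hat\beta^{-1}(\xi)$, by Lemma \ref{cut}. On the other side the actions of $L$ and $S$ commute, so we may reduce by $L$ first.

In the left trivialization $T^*K=\{(l',l,Y',Y)\}$ the momentum map of $K$ is $(l'Y'l'^{-1},lYl^{-1})$. Each $L$-orbit in the zero level of the diagonal action contains exactly one point of the form
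\[
(l',l,Y',Y)=(\mathbf 1,\,g^{-1},\,X,\,-gXg^{-1}),\qquad g\in L,\quad X\in\ri\fl .
\]
The momentum map takes the value $(X,-X)$ at this point. The canonical 1-form restricts to $-\ri\tr(Xg^{-1}dg)$. Since $g=l^{-1}l'$ on the whole orbit, $S$ acts through $H$ by
\[
(g,X)\mapsto(\Theta(h)gh^{-1},\,hXh^{-1}).
\]
By \eqref{Theta} this is the action \eqref{act}. In view of Lemma \ref{slice}, the reduced space is $M(\bw')$, where $\bw'$ is obtained from $\bw$ by replacing the signs $\epsilon(\lambda)$ by $\epsilon'(\lambda)$.

We have thus obtained a symplectomorphism $\Psi$ between neighbourhoods of $M_0(\bw')$ and $\hat\beta^{-1}(\xi)$. The momentum maps were intertwined, so Lemma \ref{cut} gives
\[
x_j\circ\hat\beta\circ\Psi=x_j(\xi)+\tau_j=:x'_j,
\]
and \eqref{match} follows. Both action maps are proper. Hence for small $\rho$ the two sets in the statement lie in these neighbourhoods, and $\Psi$ maps one onto the other.

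It remains to prove that $\epsilon'=\epsilon$. Since $H$ acts freely on $L$, the left-hand sides of \eqref{constr} form a surjective linear function of $X$ for fixed $g$. So for each flat $\lambda$ there are points arbitrarily close to $M_0(\bw')$ with $v_\lambda\ne0$. At such a point, \eqref{trace} gives, in the notation of \eqref{blocks},
\[
\epsilon'(\lambda)|v_\lambda|^2=\tr X_{q\lambda}-\tr X_\lambda=\sum_{j=a}^{a+m-1}\big(x'_{j+b-a}-x'_j-y\big).
\]
The numbers $x'_j$ satisfy \eqref{ineq}. If $\epsilon(\lambda)=+1$, then $b-a=k+1$ and all terms are non-negative. If $\epsilon(\lambda)=-1$, then $b-a=k$ and all terms are non-positive. Hence $\epsilon'(\lambda)=\epsilon(\lambda)$.
\end{proof}

Together with Lemma \ref{split}, this proves Theorem \ref{main}(a). The model depends on $y$ and $\xi$ only through the words, so these singularities carry no continuous symplectic invariants.

\subsection{The topology of the fibers}

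\begin{thm}\label{top}
The fiber $\hat\beta^{-1}(\xi)$ is an isotropic submanifold diffeomorphic to $\bT^{r-1}\times\prod_sF(w^s)$. Its dimension is $n-1-\sum_{\lambda\ \mathrm{flat}}m(\lambda)$. Its integral cohomology ring is an exterior algebra. This algebra has $r-1$ generators of degree one, and one generator of degree $2m(\lambda)-1$ for each $\lambda$ with $m(q\lambda)=m(\lambda)-1\ge1$.
\end{thm}
\begin{proof}
By Theorem \ref{NF} the fiber is the isotropic submanifold $M_0(\bw)=L/H$, and \eqref{count} gives its dimension. By Lemma \ref{split} it is diffeomorphic to $\bT^{r-1}\times\prod_sM_0(w^s)$. For a single word $w$, we can use $h_1,\dots,h_{\ell-1}$ successively to achieve $\det g_i=1$ for $i<\ell$. Then $\det g_\ell=1$ as well. The elements of $H$ preserving these conditions form the group $\prod\SU(d_i)$, so $M_0(w)\simeq F(w)$.

The cohomology of such balanced products was computed in \cite{CL}; we include a short argument. Put $d_\ell=1$. Let $F_i$ be the quotient of $\SU(m_1)\times\dots\times\SU(m_i)$ by $\SU(d_1)\times\dots\times\SU(d_i)$, so that $F_1$ is a point and $F_\ell=F(w)$. Let $\cE_i\to F_i$ be the complex vector bundle of rank $d_i$ associated with the factor $\SU(d_i)$. The matrix $g_i$ defines an isomorphism
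\[
\cE_i\oplus\bC^{m_i-d_i}\simeq\cE_{i-1}\oplus\bC^{m_i-d_{i-1}}
\]
over $F_i$. By induction, all $\cE_i$ are stably trivial.

If $d_i=m_i$, the projection $F_i\to F_{i-1}$ is a diffeomorphism. Otherwise $m_{i+1}=m_i-1$, and the projection is the unit sphere bundle of $\cE_{i-1}\oplus\bC^{m_i-d_{i-1}}$, with fiber $S^{2m_i-1}$. Its Euler class is a top Chern class, and therefore vanishes. By the Gysin sequence, $H^*(F_i;\bZ)$ is then a free $H^*(F_{i-1};\bZ)$-module on $1$ and a class of degree $2m_i-1$. Inductively there is no torsion, so the square of this odd class is zero.
\end{proof}

\begin{cor}\label{small}
A multiplicity $m$ can occur only if $n\ge m^2$. The only spheres of positive dimension that can occur as fibers are $S^1$ and $S^3$. For $n\le13$, every fiber is diffeomorphic to $\bT^{r-1}\times\SU(2)^a\times\SU(3)^b$ for some $a,b\ge0$.
\end{cor}
\begin{proof}
A word containing $m$ has the subsequence $1,2,\dots,m,\dots,2,1$, whose sum is $m^2$. It also descends from each of the values $2,\dots,m$. So a cohomology generator of degree $2m-1>3$ is always accompanied by one of degree $3$. This proves the first two claims.

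The product \eqref{F} splits as a direct product at each entry equal to $1$. Suppose that a piece between two consecutive entries $1$ first increases weakly to its maximum $m$ and then decreases weakly. Cancelling factors from both ends reduces this piece to $\SU(m)$. Any other piece has the subsequence $1,2,3,2,3,2,1$, whose sum is $14$.
\end{proof}

\section{The faces of the polytope and their words}\label{S4}

\subsection{Faces, vertices and facets}

For $\xi\in\cA_y$, let $\Gamma(\xi)$ be the directed graph on $\bZ/n\bZ$ that records the equalities in \eqref{ineq}. It has an edge $j\to j+k'$ of \emph{type} $k'\in\{k,k+1\}$ whenever $x_{j+k'}=x_j+y$. This graph specifies the face containing $\xi$ in its relative interior. Part (a) below is an analogue of the description of the faces of Gelfand--Cetlin polytopes by tilings \cite{DM}.

\begin{prop}\label{faces}
\begin{enumerate}
\item[(a)] A point with $r$ strings lies in the relative interior of a face of dimension $r-1$. Its words are determined by $\Gamma(\xi)$.
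\item[(b)] The face lattice of $\cA_y$, and the words attached to each face, are constant on each interval of admissible parameters.
\item[(c)] The polytope has exactly $n$ vertices in the interior of $\cA$. If $y$ is of type (ii), it has exactly $2n$ facets.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Edges only lead from indices of an eigenvalue $\lambda$ to indices of $q\lambda$. Consider two such blocks, as in \eqref{blocks}. Place each index $j$ of the first block at the integer $2j+1$, and each index $j$ of the second block at $2(j-k)$. Both numbers in \eqref{blocks} lie in $\{k,k+1\}$, so the occupied integers form an interval. The edges join precisely the neighbouring integers. Thus the two blocks are joined into one path, and the components of $\Gamma(\xi)$ are the strings.

A variation of the $x_j$ preserves the equalities exactly when it is constant on each component. Since $x_1+\dots+x_n=0$, the face has dimension $r-1$.

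The position $e(j)$ of the eigenvalue $e^{2\ri x_j}$ in its string increases by one along each edge. So the graph determines the positions, and hence the multiplicities. At a flat step there are $m$ edges of type $b-a$ and $m-1$ edges of the other type. This determines the sign.

(b) The integer $k$ is constant on the interval. Let $\xi$ be a vertex of $\cA_{y_0}$. For $y$ near $y_0$, the sequence $x_j+e(j)(y-y_0)$ satisfies \eqref{ineq} with the same graph. So its differences give a vertex of $\cA_y$, which we call the continuation of $\xi$.

Conversely, let $y_i\to y_0$, and consider vertices of $\cA_{y_i}$ that have a common graph $\Gamma$ and converge to a point $\xi$. Then $\Gamma(\xi)$ contains the connected graph $\Gamma$, so $\xi$ is a vertex. The equalities of $\Gamma$ have at most one solution, so the given vertices eventually coincide with the continuation of $\xi$. Hence the set of graphs of vertices is locally constant in $y$. The graphs of the other faces are the intersections of these graphs, and (b) follows from (a).

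(c) By (a), a vertex in the interior of $\cA$ has a simple spectrum of the form $q\lambda,\dots,q^n\lambda$. Such a spectrum has only two non-zero jumps, so it belongs to $\cA_y$ by Lemma \ref{alt}. The determinant condition leaves $n$ values of $\lambda$. They give $n$ distinct vertices, which are cyclic permutations of each other.

The graph of such a vertex is a path. So exactly $n-1$ inequalities are equalities there, they are independent, and each of them defines a facet. Suppose that they all have the same type $k'$. Connectedness gives $\gcd(k',n)=1$. The $n$ inequalities of type $k'$ then define a simplex containing $\cA_y$, and the vertices of this simplex are the $n$ vertices just found. Thus $\cA_y$ equals the simplex and lies in the interior of $\cA$, so $y$ is of type (i).

In the type (ii) cases both types therefore occur, and by cyclic symmetry all $2n$ inequalities define facets. A relative interior point of a facet has $n-1$ strings, so its graph has just one edge. Hence the $2n$ facets are distinct.
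\end{proof}

This proves Proposition \ref{appl}(d).

\subsection{All words occur}

\begin{thm}\label{univ}
Let $y/\pi\in(0,1)$ be irrational. Let $w^1,\dots,w^r$ be arbitrary words, at least one of which has an entry greater than $1$. Then there is an $n$ for which $y$ is of type (ii), and a point $\xi\in\cA_y$ whose words are $w^1,\dots,w^r$ and possibly some further words with all entries equal to $1$. The fiber over $\xi$ is the product of $F(w^1)\times\dots\times F(w^r)$ with a torus.
\end{thm}
\begin{proof}
Place strings with the given multiplicities in distinct orbits of multiplication by $q$. Mark the points of the circle where the jump is non-zero, and also the flat eigenvalues. At each marked point prescribe a pair of \emph{levels}, one just before and one just after it. The pair is $(0,1)$ at a jump $+1$ and $(1,0)$ at a jump $-1$. It is $(1,1)$ at a flat step that is to have sign $+$, and $(0,0)$ at one that is to have sign $-$.

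On each open arc between consecutive marked points, the levels at the two ends either agree, or call for one extra jump $+1$, or call for one extra jump $-1$. The existing jumps sum to zero, so there are equally many arcs of the last two kinds. Pair them off.

For a pair $(I,J)$, where $I$ needs $+1$ and $J$ needs $-1$, choose $\lambda\in I$ in an orbit not used so far. The orbit is dense, so $q^\ell\lambda\in J$ for some $\ell\ge1$. Add the simple eigenvalues $q\lambda,\dots,q^\ell\lambda$. This creates a jump $+1$ in $I$, a jump $-1$ in $J$, and no other non-zero jump.

Let $n$ be the resulting number of eigenvalues, counted with multiplicity, and rotate them all so that their product is $1$. The non-zero jumps now alternate, and $\nu-k$ takes the prescribed levels. The multiple eigenvalue gives $\max\nu\ge2$ and $\min\nu\le n-2$, so $1\le k\le n-2$. By Lemma \ref{alt} the spectrum defines a point of $\cA_y\cap\partial\cA$, and by \eqref{sign} it has the required signs. The last claim follows from Theorem \ref{top}.
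\end{proof}

Applying this to a list that contains a given word and the word $(1,2,1)$ completes the proof of Theorem \ref{main}.

\section{Examples}\label{S5}

\subsection{Lagrangian fibers $\SU(m)$}

\begin{prop}\label{SUm}
Let $m\ge2$ and $n=m^2$, and let $\pi/(m+1)<y<\pi/m$ be admissible. Then $\cA_y$ has a vertex with the single word $w=(1,2,\dots,m,\dots,2,1)$. The model $M(w)$ is
\[
T^*\SU(m)=\{(g,Y)\mid g\in\SU(m),\ Y=Y^\dagger,\ \tr Y=0\},\qquad \vartheta=-\ri\tr(Yg^{-1}dg).
\]
Up to a common additive function, its action variables are the eigenvalues of $Y$ and of the proper upper left corners of $Y$ and $gYg^{-1}$. In particular, the fiber is a Lagrangian $\SU(m)$.
\end{prop}
\begin{proof}
Consider a string $q\lambda,\dots,q^{2m-1}\lambda$ with these multiplicities and with determinant $1$. The jump at $q^j\lambda$ is $+1$ for $0\le j<m$ and $-1$ for $m\le j<2m$. These jumps alternate, because
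\[
jy<(m+j+1)y-\pi<(j+1)y\quad(0\le j\le m-2),\qquad (m-1)y<my<\pi .
\]
So the string defines a vertex, by Lemma \ref{alt} and Proposition \ref{faces}.

Each $H$-orbit in $Z(w)$ contains exactly one point with $g_i=\mathbf 1$ for all $i\ne m$. There $g:=g_m$ lies in $\SU(m)$. Write $X_m=Y+t\mathbf 1$ with $Y$ traceless. Then \eqref{constr} reads
\[
X_i=[gYg^{-1}]_i+t\mathbf 1,\qquad X_{2m-i}=[Y]_i+t\mathbf 1,\qquad 1\le i<m,
\]
and \eqref{SUcond} determines $t$. The form \eqref{theta} restricts to the stated one.
\end{proof}

Together with Corollary \ref{small}, this proves Proposition \ref{appl}(b). For $m=3$ the vertex is the one found in \cite[\S5.2]{FD}, up to a cyclic permutation. The case $m=4$ explains why the computations up to $n=15$ reported in \cite{FD} found no vertex with three consecutive zeroes: these first appear at $n=16$.

\subsection{The semi-local isomorphism for $n=4$}

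Let $S^3\subset\bR^4$ be the unit sphere. On $T^*S^3$, let $L_{ij}$ be the angular momenta and put $\mathcal H=\sum_{i<j}L_{ij}^2$. The next statement is the conjecture of \cite[\S4.4]{FD}, and it proves Proposition \ref{appl}(a).

\begin{thm}
Let $n=4$, $\pi/3<y<\pi/2$ and $\xi=(0,y,\pi-2y,y)$. There is a symplectomorphism $\Psi$ from a neighbourhood of the zero section of $T^*S^3$ onto a neighbourhood of $\hat\beta^{-1}(\xi)$ such that
\[
\big(\hat\beta_1,\ \hat\beta_1+2\hat\beta_2+\hat\beta_3-\pi,\ \hat\beta_3-(\pi-2y)\big)\circ\Psi=\big(\sqrt{\mathcal H},\,L_{12},\,L_{34}\big).
\]
\end{thm}
\begin{proof}
The eigenvalues $e^{2\ri x_4}$, $e^{2\ri x_1}=e^{2\ri x_2}$, $e^{2\ri x_3}$ form one string, with word $(1,2,1)$. We use the model $T^*\SU(2)$ of Proposition \ref{SUm}. If $\pm a$, with $a\ge0$, are the eigenvalues of $Y$, then
\[
\tau_1=t-a,\qquad\tau_2=t+a,\qquad\tau_3=t+Y_{11},\qquad\tau_4=t+(gYg^{-1})_{11}.
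\]
By \eqref{match}, the three functions on the left become
\[
2a,\qquad(gYg^{-1})_{11}+Y_{11},\qquad(gYg^{-1})_{11}-Y_{11}.
\]
Identify $\SU(2)$ with $S^3$ by $g_{11}=s_1+\ri s_2$ and $g_{12}=s_3+\ri s_4$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The vectors $\ri g\sigma_j$ form an orthonormal frame, so $\mathcal H=\sum_j(\tr Y\sigma_j)^2=4a^2$. The other two functions are the momenta of the circle actions
\[
g\mapsto e^{\ri\alpha\sigma_3/2}\,g\,e^{\pm\ri\alpha\sigma_3/2}.
\]
The first action multiplies $g_{11}$ by $e^{\ri\alpha}$ and fixes $g_{12}$. The second multiplies $g_{12}$ by $e^{\ri\alpha}$ and fixes $g_{11}$. Their momenta are therefore $L_{12}$ and $L_{34}$.
\end{proof}

\subsection{Further examples}

Let $n\ge4$ and $\pi/(n-1)<y<\pi/(n-2)$. Here $k=1$, so all $\xi_j\le y$, and at most one $\xi_j$ can vanish. A point of $\cA_y\cap\partial\cA$ thus has one double eigenvalue and $n-2$ simple ones. By Theorem \ref{top} and Proposition \ref{faces}, its fiber is $S^3\times\bT^e$, where $e$ is the dimension of its face. For $e=0$ this recovers \cite[Theorem 5.4]{FD}, without the extra condition on $y$ assumed there.

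Finally, let $n=14$ and let $\pi/6<y<\pi/5$ be admissible. Consider a string $q\lambda,\dots,q^7\lambda$ with determinant $1$ and word $(1,2,3,2,3,2,1)$. The jump at $q^j\lambda$ is $+1$ for $j=0,1,2,4$ and $-1$ for $j=3,5,6,7$. These jumps alternate, since
\[
0<6y-\pi<y<7y-\pi<2y<3y<4y<5y<\pi .
\]
We obtain a vertex with the Lagrangian fiber
\[
\SU(3)\times_{\SU(2)}\SU(3)\simeq S^5\times\SU(3),\qquad[g,g']\mapsto(g\,\SU(2),\,gg').
\]
A compact Lie group diffeomorphic to this manifold would be simply connected with third Betti number one. It would therefore be simple, and no simple compact Lie group has dimension $13$. Together with Corollary \ref{small}, this proves Proposition \ref{appl}(c).

\section{Summary and outlook}\label{S6}

To find the system around $\hat\beta^{-1}(\xi)$, one splits the spectrum of $\delta(\xi)$ into strings and records the multiplicities and the signs \eqref{sign}. The model \eqref{constr} and the fiber can then be written down directly, without solving the momentum map constraint. Lemma \ref{alt} decides which spectra occur for given $n$ and $y$.

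Some questions remain open. Different lists of words can define isomorphic models, and we have not classified these coincidences. Our results are semi-local, so they do not identify the global symplectic manifolds $P_y$, and they do not settle whether the systems arise from toric degenerations. The quantization problem posed in \cite{FD} also remains. The normal form may be useful there, since it gives the symplectic form and the action variables explicitly around every singular fiber.

\begin{thebibliography}{99}

\bibitem{Al} I. Alamiddine, \emph{G\'eom\'etrie de syst\`emes hamiltoniens int\'egrables: le cas du syst\`eme de Gelfand--Cetlin}, PhD thesis, Toulouse, 2009.

\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495; arXiv:dg-ga/9707021.

\bibitem{BMZ} D. Bouloc, E. Miranda and N.T. Zung, \emph{Singular fibers of the Gelfand--Cetlin system on $\mathfrak u(n)^*$}, Philos. Trans. Roy. Soc. A 376 (2018); arXiv:1803.08332.

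\bibitem{CL} J.D. Carlson and J. Lane, \emph{The topology of Gelfand--Zeitlin fibers}, arXiv:2107.02721.

\bibitem{CKO} Y. Cho, Y. Kim and Y.-G. Oh, \emph{Lagrangian fibers of Gelfand--Cetlin systems}, Adv. Math. 372 (2020); arXiv:1911.04132.

\bibitem{CK} J. Choi and Y. Kim, \emph{Maximal torus actions on Gelfand--Zeitlin systems}, arXiv:2612.05019.

\bibitem{DM} J.A. De Loera and T.B. McAllister, \emph{Vertices of Gelfand--Tsetlin polytopes}, Discrete Comput. Geom. 32 (2004), 459--470.

\bibitem{FD} L. Feh\'er and H.R. Dullin, \emph{Spherical singularities in compactified Ruijsenaars--Schneider systems}, arXiv:2604.18023.

\bibitem{FKl} L. Feh\'er and C. Klim\v c\'\i k, \emph{Self-duality of the compactified Ruijsenaars--Schneider system from quasi-Hamiltonian reduction}, Nuclear Phys. B 860 (2012), 464--515.

\bibitem{FK} L. Feh\'er and T.J. Kluck, \emph{New compact forms of the trigonometric Ruijsenaars--Schneider system}, Nuclear Phys. B 882 (2014), 97--127.

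\bibitem{GS} V. Guillemin and S. Sternberg, \emph{A normal form for the moment map}, in: Differential Geometric Methods in Mathematical Physics, Reidel, 1984, 161--175.

\bibitem{Kn} F. Knop, \emph{Classification of multiplicity free quasi-Hamiltonian manifolds}, arXiv:2210.07637.

\bibitem{Ma} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 227--251.

\bibitem{MW} E. Meinrenken and C. Woodward, \emph{Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. 50 (1998), 417--469.

\bibitem{R} S.N.M. Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems III}, Publ. Res. Inst. Math. Sci. 31 (1995), 247--353.

\bibitem{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.

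\end{thebibliography}

\end{document}
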